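\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exa}[lem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Rb}{\overline{\R^{n+1}_+}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of the expansions of the Poisson kernel and Green's functions of the fractional conformal Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
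Mayer and Ndiaye expanded the Poisson kernel and the Green's functions of the fractional conformal Laplacian into homogeneous terms at their poles. We give a short proof of these expansions, to all orders. The three kernels come from a single construction. Its only analytic input is one solvability statement, proved with difference quotients and an ordinary differential equation. Applied on hyperbolic space and averaged over dilations, this statement produces the homogeneous terms. Applied on the given manifold, it produces the remainder. The original statements need two corrections, and examples show that both are unavoidable.

\bigskip
\centerline{\bf AMS subject classification: 35J08, 35J70, 53C21, 58J05.}

\tableofcontents

\section{Introduction and statement of the results}

Green's functions enter the Yamabe problem through the first terms of their expansion at the pole \cite{LP}, and the same holds for its fractional version \cite{GQ,KMW}. For the fractional conformal Laplacian such expansions were obtained by Mayer and Ndiaye \cite{MN}. They are used to solve the fractional Yamabe problem on locally flat conformal infinities \cite{MN2} and to interpret the constant term as a mass \cite{ALW}. The purpose of this paper is to prove them in a shorter and more elementary way.

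\medskip\noindent
We begin with the setting. Let $\Xb$ be a compact manifold of dimension $n+1\geq3$, with interior $X$ and boundary $M$. A metric $g^+$ on $X$ is \emph{asymptotically hyperbolic} if, for a defining function $y$ of $M$, the metric $g=y^2g^+$ extends smoothly to $\Xb$ and $|dy|_g=1$ on $M$. (Smoothness up to $M$ is also assumed, implicitly, in \cite{MN}; see \cite{JK}.) It is \emph{Poincar\'e--Einstein} if in addition $\mathrm{Ric}_{g^+}=-ng^+$. The conformal class $[h]$ of $g|_{TM}$ is the \emph{conformal infinity}. Given a representative $h$, we always choose $y$ so that
\begin{equation}\label{normal}
g=dy^2+h_y\quad\text{near }M,\qquad h_0=h,
\end{equation}
see \cite{G}. Let $H_g$ be the mean curvature of $M$ in $(\Xb,g)$. We fix
\[
\gamma\in(0,1)\setminus\{\tfrac12\},\qquad s=\tfrac n2+\gamma,\qquad \square=-\Delta_{g^+}-s(n-s).
\]
The extension operator of Chang and Gonz\'alez \cite{CG} is
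\[
D_gU=y^{-s-1}\,\square(y^{n-s}U)=-\mathrm{div}_g(y^{1-2\gamma}\nabla U)+E_gU .
\]
Suppose that $\lambda_1(-\Delta_{g^+})>s(n-s)$. By Graham and Zworski \cite{GZ}, for each $f\in C^\infty(M)$ the equation $D_gU=0$ has exactly one solution of the form
\begin{equation}\label{Uf}
U^f=A+y^{2\gamma}B,\qquad A,B\in C^\infty(\Xb),\quad A|_M=f .
\end{equation}
The \emph{fractional conformal Laplacian} is defined by $P^\gamma_hf=-d_\gamma B|_M$, where $d_\gamma>0$ is a normalizing constant. We put $d^*_\gamma=d_\gamma/2\gamma$.

The \emph{Poisson kernel} $K_g(\cdot,\xi)$ and the \emph{Green's function} $\Gamma_g(\cdot,\xi)$ with pole $\xi\in M$ are solutions of $D_gU=0$ in $X$ such that, as $y\to0$,
\begin{equation}\label{defKG}
K_g\big((y,\cdot),\xi\big)\rightharpoonup\delta_\xi,\qquad
-d^*_\gamma\,y^{1-2\gamma}\p_y\Gamma_g\big((y,\cdot),\xi\big)\rightharpoonup\delta_\xi
\end{equation}
weakly as measures on $(M,h)$. The \emph{Green's function} $G_h$ of the symmetric operator $P^\gamma_h$ is defined by $P_h^\gamma G_h(\cdot,\xi)=\delta_\xi$, that is,
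\begin{equation}\label{defG}
\int_MG_h(\cdot,\xi)\,P^\gamma_hf\,dV_h=f(\xi)\qquad\text{for all }f\in C^\infty(M).
\end{equation}
Below, $\cH_\mu$ is the space of functions in $C^\infty(\Rb\setminus\{0\})$ that are homogeneous of degree $\mu$, and $\cH_\mu|_{\R^n}$ consists of their restrictions to $y=0$. The function $\eta_\xi$ is a cut-off at $\xi$, and $p_{n,\gamma},g_{n,\gamma}$ are the constants of the flat case, recalled in \eqref{const}.

\begin{thm}\label{thm1}
Let $(X,g^+)$ be asymptotically hyperbolic with $H_g=0$ and $\lambda_1(-\Delta_{g^+})>s(n-s)$. Then $K_g$ exists. If $\ker P^\gamma_h=\{0\}$, then $\Gamma_g$ and $G_h$ exist as well. Let $k,N\in\N$ and $\alpha\in(0,1)$. In Fermi coordinates $z=(y,x)$ at $\xi\in M$,
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle K_g(\cdot,\xi)\in\eta_\xi\,y^{2\gamma}\Big(\frac{p_{n,\gamma}}{|z|^{n+2\gamma}}+\sum_{j=1}^N\cH_{j-n-2\gamma}\Big)+y^{2\gamma}C^{k,\alpha}(\Xb)$ \ if $N+1-n-2\gamma\geq k+\alpha$,
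\item $\displaystyle \Gamma_g(\cdot,\xi)\in\eta_\xi\Big(\frac{g_{n,\gamma}}{|z|^{n-2\gamma}}+\sum_{j=1}^N\cH_{j-n+2\gamma}\Big)+C^{k,\alpha}(\Xb)$ \ if $N+1-n+2\gamma\geq k+\alpha$,
\item $\displaystyle G_h(\cdot,\xi)\in\eta_\xi\Big(\frac{g_{n,\gamma}}{|x|^{n-2\gamma}}+\sum_{j=1}^N\cH_{j-n+2\gamma}|_{\R^n}\Big)+C^{k,\alpha}(M)$ \ if $N+1-n+2\gamma\geq k+\alpha$.
\end{enumerate}
The homogeneous terms do not depend on $k,N,\alpha$. Moreover, for $f\in C^\infty(M)$,
\begin{equation}\label{rep}
U^f=\int_MK_g(\cdot,\xi)f(\xi)\,dV_h(\xi),\qquad
U^f=\int_M\Gamma_g(\cdot,\xi)\,P^\gamma_hf(\xi)\,dV_h(\xi).
\end{equation}
\end{thm}

\noindent
For Poincar\'e--Einstein manifolds with locally flat conformal infinity, the first $n-1$ correction terms disappear.

\begin{thm}\label{thm2}
Let $(X,g^+)$ be Poincar\'e--Einstein with $\lambda_1(-\Delta_{g^+})>s(n-s)$. Suppose that $n=2$ or that $[h]$ is locally conformally flat. For $a\in M$ let $h_a\in[h]$ be flat near $a$, and let $K_a,\Gamma_a,G_a$ be the kernels for $h_a$ with pole $a$, the last two under the assumption $\ker P_h^\gamma=\{0\}$. Then $y^{-2\gamma}K_a$, $\Gamma_a$ and $G_a$ are smooth away from $a$. Near $a$, with $\alpha=\min\{2\gamma,|1-2\gamma|,2-2\gamma\}$,
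\begin{enumerate}[label=(\roman*)]
\item $\displaystyle K_a\in p_{n,\gamma}\frac{y^{2\gamma}}{|z|^{n+2\gamma}}+y^{2\gamma}\big(\cH_{-2\gamma}+\cH_{1-2\gamma}+\cH_{2-2\gamma}\big)+y^{2\gamma}C^{2,\alpha}$ if $\gamma<\frac12$, and the same holds with the additional term $y^{2\gamma}\cH_{3-2\gamma}$ if $\gamma>\frac12$,
\item $\displaystyle \Gamma_a\in\frac{g_{n,\gamma}}{|z|^{n-2\gamma}}+\cH_{2\gamma}+\cH_{1+2\gamma}+C^{2,\alpha}$,
\item $\displaystyle G_a\in\frac{g_{n,\gamma}}{|x|^{n-2\gamma}}+\cH_{2\gamma}|_{\R^n}+\cH_{1+2\gamma}|_{\R^n}+C^{2,\alpha}$.
\end{enumerate}
\end{thm}

\begin{rem}\label{compare}
Theorem 1.3 of \cite{MN} is Theorem \ref{thm1} with $k=2m$, where $N=2m+n+6$ in (i) and $N=2m+n+4$ in (ii) and (iii). Theorem 1.4 of \cite{MN} is Theorem \ref{thm2}. There are two differences, and in both places the statement printed in \cite{MN} fails.
\begin{enumerate}[label=(\alph*)]
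\item The condition $\ker P^\gamma_h=\{0\}$ is not listed in \cite{MN}, where Section 3.1 treats the scattering operator as invertible. By \eqref{defG} it is necessary for the existence of $G_h$. Example \ref{ex1} shows that it does not follow from the other hypotheses of either theorem.
\item The term $y^{2\gamma}\cH_{3-2\gamma}$ in Theorem \ref{thm2}(i) is missing from \cite{MN}. Example \ref{ex2} shows that it cannot be dropped when $\gamma>\frac12$.
\end{enumerate}
\end{rem}

\noindent
Like \cite{MN}, we follow Lee and Parker \cite{LP} in removing the error of the flat kernel one degree at a time, and we take from \cite{MN} the idea of doing so with homogeneous functions. In \cite{MN} the Dirichlet and the Neumann problem are treated separately. For each, the homogeneous equations are solved in a basis of weighted spherical harmonics. The regularity theory rests on Moser iteration, the Sobolev inequality of Fabes--Kenig--Serapioni and a H\"older estimate of Zamboni. None of these tools is needed here, for three reasons.
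\begin{enumerate}[label=(\arabic*)]
\item After division by $y^{2\gamma}$, the Poisson kernel is a Neumann Green's function for the weight $y^{1+2\gamma}$. So there is only one problem, with weight $y^b$ and $b=1\pm2\gamma$.
\item Since $-1<b<3$, tangential $L^2$ estimates and one integration in $y$ already give continuity up to the boundary, and then smoothness (Proposition \ref{solve}).
\item The flat model is hyperbolic space, to which Proposition \ref{solve} also applies. Averaging the resulting solution over dilations solves the homogeneous equations in one formula (Lemma \ref{hom}).
\end{enumerate}

\noindent
Several of these devices are classical. The change of weight in (1) is Weinstein's correspondence principle \cite{W}. It is used for boundary regularity in \cite{STV,TTV}, which contain a Schauder theory much finer than what we need. The difference quotients in (2) are Nirenberg's, and the integration in $y$ also appears in \cite{MN}. Subtracting a Taylor polynomial to make a dilation integral converge is the usual way of building homogeneous distributions \cite[Section 3.2]{H}. What we add is the way they are combined, above all in (3).

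As for other approaches, the kernels of the Poisson and scattering operators can be described through the calculus of Mazzeo and Melrose \cite{MM,JS}. From that theory we use only the definition \eqref{Uf} of $P^\gamma_h$. Kim, Musso and Wei \cite{KMW} proved that $\Gamma_g$ exists when the fractional Yamabe constant is positive. Jin and Kim \cite{JK} constructed the Poisson kernel on Poincar\'e--Einstein manifolds, allowing $\gamma=\frac12$ and logarithmic terms in the metric.

\medskip\noindent
Section \ref{s2} reduces both boundary problems to one operator $L$. Section \ref{s3} solves $Lv=f$. Section \ref{s4} constructs the fundamental solution of $L$ and proves Theorem \ref{thm1}. Section \ref{s5} contains the proof of Theorem \ref{thm2} and the two examples.

\section{Notations and preliminaries}\label{s2}

We write $\N=\{0,1,\dots\}$ and use $\kappa,\kappa'$ for multi-indices. Fermi coordinates at $\xi$ are $z=(y,x)$, where $x$ denotes $h$-normal coordinates at $\xi$. The cut-off $\eta=\eta_\xi$ is a smooth function of $|z|$, equal to $1$ near $0$ and supported in the chart. In particular $\p_y\eta/y$ is smooth. In coordinates let $\rho=\sqrt{\det h_y}$ and $J=\p_y\log\rho$. From now on we assume $H_g=0$, which says that $J/y$ is smooth up to $M$.

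Let $\sigma$ be one of the two numbers $s$ and $n-s$, and put
\[
b=2\sigma+1-n=1\pm2\gamma,\qquad Lv=L_\sigma v=y^{-\sigma-2}\,\square(y^\sigma v),\qquad dm=y^{2\sigma+2}dV_{g^+}=y^b\,dV_g .
\]
Then $\sigma>0$ and $-1<b<3$. Since $\gamma\neq\frac12$, we also have $b\neq0$ and $2\sigma\notin\Z$. By definition,
\begin{equation}\label{DL}
D_gU=y^{1-2\gamma}L_{n-s}U,\qquad D_g(y^{2\gamma}v)=y\,L_sv .
\end{equation}
Near $M$, \eqref{normal} gives $\Delta_{g^+}=y^2\p_y^2+(1-n)y\p_y+y^2J\p_y+y^2\Delta_{h_y}$. As $\sigma(n-\sigma)=s(n-s)$,
\begin{equation}\label{Lloc}
L=-\p_y^2-\frac by\,\p_y-\Delta_{h_y}-J\p_y-\sigma\frac Jy .
\end{equation}
The operator $L$ has principal part $-\Delta_g$ and is symmetric with respect to $dm$. Hence, on all of $X$,
\begin{equation}\label{Ldiv}
Lv=-y^{-b}\,\mathrm{div}_g(y^b\nabla v)+Vv,\qquad V=L1\in C^\infty(\Xb).
\end{equation}
If $v$ is $C^2$ up to a piece of $M$ and $yLv\to0$ there, then \eqref{Lloc} and $b\ne0$ force $\p_yv=0$ on that piece. We use this without further comment. For instance, in \eqref{Uf} we have $yL_{n-s}A=-y^{1+2\gamma}L_sB\to0$. So $\p_yA=0$ on $M$, and
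\begin{equation}\label{DN}
-d_\gamma^*\,y^{1-2\gamma}\p_yU^f\to P^\gamma_hf\quad\text{uniformly as }y\to0 .
\end{equation}

We call $\sigma$ \emph{admissible} if $\square$ is injective on $y^\sigma C^\infty(\Xb)$, that is, if $L_\sigma$ is injective on $C^\infty(\Xb)$. This does not depend on the defining function.

\begin{lem}\label{adm}
Let $\lambda_1(-\Delta_{g^+})>s(n-s)$. Then $s$ is admissible. If $\ker P^\gamma_h=\{0\}$, so is $n-s$.
\end{lem}

\begin{proof}
We have $y^sC^\infty(\Xb)\subset L^2(X,g^+)$, and $s(n-s)$ is not an $L^2$-eigenvalue. This proves the first claim. If $v\in C^\infty(\Xb)$ and $L_{n-s}v=0$, then $v=U^f$ with $f=v|_M$ and $B=0$. So $P^\gamma_hf=0$, whence $f=0$ and $v=U^0=0$.
\end{proof}

Finally let $I_t=\int_{\R^n}(1+|x|^2)^{-t}dx$ and
\begin{equation}\label{const}
c_\sigma=2\sigma I_{\sigma+1},\qquad p_{n,\gamma}=\frac1{I_s}=\frac{2\gamma}{c_s},\qquad g_{n,\gamma}=\frac1{d^*_\gamma\,c_{n-s}} .
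\end{equation}
The identity $c_s=2\gamma I_s$ is an integration by parts. For $\beta>0$ and $y\to0$ we have
\begin{equation}\label{delta}
\frac{y^\beta}{|z|^{n+\beta}}\,dx\rightharpoonup I_{(n+\beta)/2}\,\delta_0,\qquad
\frac{y^\beta}{|z|^{n+\beta-1}}\to0\ \text{ in }L^1_{loc}(\R^n).
\end{equation}
The first limit follows by scaling. The second function is at most $y^\theta|x|^{1-n-\theta}$ with $\theta=\min\{\beta,\frac12\}$.

\section{The non-homogeneous equation}\label{s3}

In this section $(X,g^+)$ is any asymptotically hyperbolic manifold with $H_g=0$, and $\sigma$ is admissible. All the analysis of the paper is in the following statement.

\begin{pro}\label{solve}
Let $k\geq2$ and $f\in C^{2k+n+2}(\Xb)$. Then there is $v\in C^k(\Xb)$ with $Lv=f$ in $X$ and $\p_yv=0$ on $M$. If $f\in C^\infty(\Xb)$, then $v\in C^\infty(\Xb)$.
\end{pro}

\noindent
We record a consequence before proving it. Let $u\in C^\infty(X)$ solve $Lu=0$, and let $\nu$ be a finite signed measure on $M$. We say that $u$ has \emph{flux} $\nu$ if $-y^b\p_yu(y,\cdot)\,dV_h\rightharpoonup\nu$ against continuous functions as $y\to0$.

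\begin{cor}\label{flux}
Let $u$ have flux $\nu$, and let $w\in C^\infty(\Xb)$ satisfy $Lw\in C^\infty_c(X)$. Then
\begin{equation}\label{green}
\int_Xu\,Lw\,dm=\int_Mw\,d\nu .
\end{equation}
Consequently a solution of $Lu=0$ is determined by its flux.
\end{cor}

\begin{proof}
By uniform boundedness, $\|\p_yu(y,\cdot)\|_{L^1(M)}\leq Cy^{-b}$. Integrating in $y$ shows that $y^{b+1}\|u(y,\cdot)\|_{L^1(M)}\to0$. For small $\eps$, Green's formula for \eqref{Ldiv} gives
\[
\int_Xu\,Lw\,dm=\int_{\{y=\eps\}}\eps^b\,(u\,\p_yw-w\,\p_yu)\,dV_{h_\eps}.
\]
Since $\p_yw=O(y)$, the right-hand side tends to $\int_Mw\,d\nu$. By Proposition \ref{solve}, $Lw$ can be any element of $C_c^\infty(X)$, so \eqref{green} determines $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{solve}]
Let $\cW$ be the completion of $C^\infty(\Xb)$ for the norm $\|v\|^2=\int_X(|\nabla v|^2+v^2)\,dm$, which is finite because $b>-1$. We call $v\in\cW$ a weak solution if
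\begin{equation}\label{weak}
\int_X\big(\langle\nabla v,\nabla\varphi\rangle+Vv\varphi\big)\,dm=\int_Xf\varphi\,dm\qquad\text{for all }\varphi\in\cW .
\end{equation}
Steps 1 and 2 show that every weak solution has the stated regularity. In $X$ this is classical, so we work in a coordinate box $(0,\eps)\times\Omega$ at the boundary, with $\Omega\subset\R^n$ a ball. We shrink the box when needed.

\smallskip\noindent
\emph{Step 1: tangential derivatives.} Translations in $x$ preserve the weight $y^b$ and, locally, the space $\cW$. So the difference quotient method \cite[Section 8.3]{GT} applies unchanged in the $x$-directions. Namely, let $w\in\cW_{loc}$ satisfy
\[
\int\rho\,g^{pq}\p_pw\,\p_q\varphi\;y^bdz=\int(f^0\varphi+f^q\p_q\varphi)\,y^bdz ,
\]
with $f^0,f^q,\nabla_xf^q\in L^2(y^bdz)$. Let $\delta^\tau$ be a difference quotient in $x_i$ and $\phi$ a cut-off. Testing with $\delta^{-\tau}(\phi^2\delta^\tau w)$ bounds $\phi\,\delta^\tau w$ in $\cW$ uniformly in $\tau$, so $\p_{x_i}w\in\cW_{loc}$. Once the $x$-derivatives of $v$ up to order $|\kappa|$ lie in $\cW_{loc}$, differentiating \eqref{weak} gives an equation of this form for $w=\p_x^\kappa v$. By induction, $\p_x^\kappa v\in\cW_{loc}$ for $|\kappa|\leq2k+n+2$.

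Write $C^l=C^l(\overline\Omega)$. The Sobolev embedding in the $x$-variables now gives
\[
v\in L^2(y^bdy;\,C^{2k+2}),\qquad F:=\rho\,(Vv-\Delta_{h_y}v-f)\in L^2(y^bdy;\,C^{2k}).
\]

\noindent
\emph{Step 2: normal derivatives.} Taking $\varphi=\chi(y)\psi(x)$ in \eqref{weak} yields
\[
\int_0^\eps(\rho\,\p_yv\,\chi'+F\chi)\,y^bdy=0\qquad\text{for all }\chi\in C_c^\infty([0,\eps)).
\]
Integrate the second term by parts. Since $\chi'$ is arbitrary in $C^\infty_c([0,\eps))$, we obtain
\begin{equation}\label{ode}
(\rho\,\p_yv)(y,\cdot)=y^{-b}\int_0^yt^bF(t,\cdot)\,dt=y\int_0^1t^bF(ty,\cdot)\,dt .
\end{equation}
The first expression and the Cauchy--Schwarz inequality give $\|\p_yv(y,\cdot)\|_{C^{2k}}\leq Cy^{(1-b)/2}$. This is integrable because $b<3$. Hence $v\in C^0([0,\eps];C^{2k})$.

Suppose that $v\in C^i([0,\eps];C^{2k-2i})$ for some $i<k$. Then $F\in C^i([0,\eps];C^{2k-2i-2})$. By the second expression in \eqref{ode} and $b>-1$, $\p_yv$ lies in the same space. So $v\in C^{i+1}([0,\eps];C^{2k-2i-2})$. The assertion therefore holds for all $i\le k$, and $v$ is $C^k$ up to the boundary. Finally, \eqref{ode} shows that $\p_yv=0$ at $y=0$.

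\smallskip\noindent
\emph{Step 3: existence.} Fix $0<\theta<\min\{b+1,2\}$. For $v\in C^\infty(\Xb)$ supported near $M$, an integration by parts and the Cauchy--Schwarz inequality give Hardy's inequality
\[
\int y^{b-\theta}v^2\,dy\leq C\int y^{b+2-\theta}(\p_yv)^2\,dy .
\]
Hence $\int_{\{y<\eps\}}v^2dm\leq C\eps^\theta\|v\|^2$ for all $v\in\cW$. Together with Rellich's theorem in $X$, this shows that $\cW\subset L^2(dm)$ is compact. As $V$ is bounded, the Fredholm alternative applies to \eqref{weak}. A weak solution for $f=0$ is smooth by Steps 1 and 2, so it vanishes by admissibility. Thus \eqref{weak} has a unique solution for every $f\in L^2(dm)$.
\end{proof}

\section{Fundamental solutions in the asymptotically hyperbolic case}\label{s4}

\subsection{Homogeneous solutions of the model equation}

For the hyperbolic metric $y^{-2}(dy^2+dx^2)$ on $\R^{n+1}_+$, the operator \eqref{Lloc} is
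\[
L_0=-\p_y^2-\frac by\,\p_y-\Delta_x .
\]
Since $L_0|z|^\mu=-\mu(\mu+2\sigma)|z|^{\mu-2}$, it annihilates $|z|^{-2\sigma}$.

\begin{lem}\label{hom}
Let $\mu>-2\sigma$, $\mu\notin\Z$, and $f\in\cH_{\mu-2}$. Then there is $u\in\cH_\mu$ with $L_0u=f$.
\end{lem}

\begin{proof}
Compactify hyperbolic space as the closed unit ball $\overline{\mathbb B}$, with a defining function $\varrho$. For the round representative, $h_y=(1-y^2/4)^2h$, so $H_g=0$. Suppose that $y^\sigma w\in\varrho^\sigma C^\infty(\overline{\mathbb B})$, where $y$ is now the height in the half-space model. Then $w\in C^\infty(\Rb)$. The inversion $z\mapsto z/|z|^2$ is an isometry that extends smoothly to $\overline{\mathbb B}$. Therefore $w(z)=|z|^{-2\sigma}\tilde w(z/|z|^2)$ with $\tilde w\in C^\infty(\Rb)$, and
\begin{equation}\label{decay}
|\p^\kappa w(z)|\leq C_\kappa(1+|z|)^{-2\sigma-|\kappa|}.
\end{equation}
If moreover $L_0w=0$, an integration by parts gives
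\[
\int_{\{|z|<R\}}y^b|\nabla w|^2dz=O(R^{n+b}R^{-4\sigma-1})=O(R^{-2\sigma}),
\]
so $w=0$. Thus $\sigma$ is admissible for hyperbolic space.

Choose $\chi\in C_c^\infty(0,\infty)$ with $\int_0^\infty\chi(t)\frac{dt}t=1$. Then $y^{\sigma+2}\chi(|z|)f\in\varrho^{\sigma+2}C^\infty(\overline{\mathbb B})$. So Proposition \ref{solve}, applied to hyperbolic space, provides $w\in C^\infty(\Rb)$ that satisfies \eqref{decay} and
\[
L_0w=\chi(|z|)f .
\]
Let $T$ be the sum of the terms of degree less than $\mu$ in the Taylor series of $w$ at $0$, with $T=0$ if $\mu<0$. Now $yL_0w=0$ near $0$, and $yL_0$ maps homogeneous polynomials to homogeneous polynomials, lowering the degree by one. Hence $L_0T=0$. Define
\begin{equation}\label{average}
u(z)=\int_0^\infty t^{-\mu}\,(w-T)(tz)\,\frac{dt}t .
\end{equation}
Let $z$ range over a compact subset of $\Rb\setminus\{0\}$. As $t\to0$, the function $(w-T)(tz)$ and its $z$-derivatives are $O(t^l)$, where $l$ is the least element of $\N$ above $\mu$. As $t\to\infty$, the contribution of $w$ is $O(t^{-2\sigma})$ by \eqref{decay}, and $T$ contains only degrees below $\mu$. So \eqref{average} converges with all derivatives, and rescaling $t$ shows that $u\in\cH_\mu$. Finally,
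\[
L_0u(z)=\int_0^\infty t^{2-\mu}\chi(t|z|)f(tz)\,\frac{dt}t=f(z).\qedhere
\]
\end{proof}

\subsection{The fundamental solution of $L$}

\begin{pro}\label{fund}
Let $\sigma$ be admissible and $\xi\in M$. There is a unique solution $v_\sigma(\cdot,\xi)$ of $Lv=0$ with flux $c_\sigma\delta_\xi$. There are $u_j\in\cH_{j-2\sigma}$, with $u_0=|z|^{-2\sigma}$, such that for all $k,N\in\N$ and $\alpha\in(0,1)$,
\begin{equation}\label{exp}
v_\sigma(\cdot,\xi)-\eta_\xi\sum_{j=0}^Nu_j\in C^{k,\alpha}(\Xb)\qquad\text{if }N+1-2\sigma\geq k+\alpha .
\end{equation}
Any solution $u$ of $Lu=0$ with flux $\nu$ is given by
\begin{equation}\label{super}
u=c_\sigma^{-1}\int_Mv_\sigma(\cdot,\xi)\,d\nu(\xi).
\end{equation}
\end{pro}

\begin{proof}
By \eqref{Lloc}, in Fermi coordinates
\begin{equation}\label{pert}
L-L_0=\sum_{|\kappa|\leq2}a_\kappa(z)\,\p^\kappa ,
\end{equation}
where the $a_\kappa$ are smooth and $a_\kappa(0)=0$ for $|\kappa|=2$. Expand the $a_\kappa$ in Taylor series at $0$, and let $Q_i$ collect the terms $z^{\kappa'}\p^\kappa$ with $|\kappa'|-|\kappa|=i-2$. Only $i\geq1$ occurs, and $Q_i\cH_\mu\subset\cH_{\mu+i-2}$. Since $2\sigma\notin\Z$, Lemma \ref{hom} lets us choose successively $u_j\in\cH_{j-2\sigma}$ with
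\begin{equation}\label{rec}
L_0u_j=-\sum_{i=1}^jQ_iu_{j-i},\qquad j\geq1 .
\end{equation}
We take $u_j=0$ whenever the right-hand side vanishes.

Put $S_N=u_0+\dots+u_N$. In $LS_N$ all terms of degree less than $N-1-2\sigma$ cancel by \eqref{rec}. So Taylor's theorem gives $\p^\kappa(LS_N)=O(|z|^{N-1-2\sigma-|\kappa|})$ for all $\kappa$. The function $L(\eta S_N)-\eta LS_N$ is smooth on $\Xb$, because $\p_y\eta/y$ is smooth. Hence, given $k\geq2$, we have $L(\eta S_N)\in C^{2k+n+2}(\Xb)$ for all large $N$. Proposition \ref{solve} then provides $r_N\in C^k(\Xb)$, with $\p_yr_N=0$ on $M$, such that
\[
v=\eta S_N+r_N\quad\text{solves}\quad Lv=0\ \text{ in }X .
\]

We compute the flux of $v$. Each $\p_yu_j$ vanishes at $y=0$, so $\p_yu_j\in y\,\cH_{j-2\sigma-2}$. Also $\p_y\eta$ and $\p_yr_N$ are $O(y)$. With $\beta=b+1=2\sigma+2-n>0$ we find
\[
-y^b\p_yv=\eta\Big(2\sigma\frac{y^\beta}{|z|^{n+\beta}}+O\Big(\frac{y^\beta}{|z|^{n+\beta-1}}\Big)\Big)+O(y^\beta).
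\]
By \eqref{delta} the flux is $c_\sigma\delta_\xi$. By Corollary \ref{flux}, $v$ is the only solution with this flux, and in particular it does not depend on $N$. This proves \eqref{exp} when $N$ is large in terms of $k$. It follows for the stated $N$, because $\eta\,\cH_\mu\subset C^{k,\alpha}(\Xb)$ when $\mu\geq k+\alpha$.

It remains to prove \eqref{super}. For $w$ as in Corollary \ref{flux},
\begin{equation}\label{dual}
\int_Xv_\sigma(\cdot,\xi)\,Lw\,dm=c_\sigma w(\xi).
\end{equation}
So $v_\sigma(\cdot,\xi)$ depends continuously on $\xi$ as a distribution on $X$. These functions solve one fixed elliptic equation, so by interior estimates the dependence is continuous locally uniformly in $X$. Integrating \eqref{dual} against $\nu$ and comparing with \eqref{green} gives \eqref{super}.
\end{proof}

\subsection{The Poisson kernel and the Green's functions}

\begin{proof}[Proof of Theorem \ref{thm1}]
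By Lemma \ref{adm} and Proposition \ref{fund} we may define
\[
K_g=p_{n,\gamma}\,y^{2\gamma}v_s,\qquad\text{and, if }\ker P_h^\gamma=\{0\},\qquad \Gamma_g=g_{n,\gamma}\,v_{n-s},\qquad G_h=\Gamma_g|_{M\times M}.
\]
The expansions (i)--(iii) are \eqref{exp}. By \eqref{DL}, $K_g$ and $\Gamma_g$ solve $D_gU=0$. The first limit in \eqref{defKG} follows from (i) and \eqref{delta} with $\beta=2\gamma$. The second says that $\Gamma_g(\cdot,\xi)$ has flux $\delta_\xi/d^*_\gamma$, which holds by \eqref{const}.

To check \eqref{defG}, apply Green's formula on $\{y>\eps\}$ to $\Gamma=\Gamma_g(\cdot,\xi)$ and $U^f$:
\[
\int_{\{y=\eps\}}\Gamma\,\big(-d^*_\gamma\eps^{1-2\gamma}\p_yU^f\big)\,dV_{h_\eps}
=\int_{\{y=\eps\}}U^f\big(-d^*_\gamma\eps^{1-2\gamma}\p_y\Gamma\big)\,dV_{h_\eps}.
\]
As $\eps\to0$, the right-hand side tends to $f(\xi)$. By (ii), $|\Gamma|\le C|x|^{2\gamma-n}$ near $\xi$, so $\Gamma(\eps,\cdot)\to G_h(\cdot,\xi)$ in $L^1(M)$. By \eqref{DN} the left-hand side therefore tends to $\int_MG_h(\cdot,\xi)P^\gamma_hf\,dV_h$.

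Finally, $y^{-2\gamma}U^f=y^{-2\gamma}A+B$ solves $L_su=0$ with flux $2\gamma f\,dV_h$. By \eqref{DN}, $U^f$ solves $L_{n-s}u=0$ with flux $P_h^\gamma f\,dV_h/d^*_\gamma$. So \eqref{rep} follows from \eqref{super} and \eqref{const}.
\end{proof}

\section{Locally flat conformal infinities of Poincar\'e--Einstein manifolds}\label{s5}

\subsection{The metric in Fermi coordinates}

The next lemma is well known, see \cite{G} and \cite[Section 4]{KMW}. We include its short proof.

\begin{lem}\label{flat}
If $g^+$ is Poincar\'e--Einstein, then $H_g=0$. Moreover $h_y=h+O(y^n)$ over any open subset of $M$ on which $h$ is flat.
\end{lem}

\begin{proof}
Let primes denote $\p_y$, and take traces with respect to $h_y$. In the normal form \eqref{normal}, the tangential part of the Einstein equation reads \cite[Section 2]{G}
\[
yh_y''+(1-n)h_y'-(\operatorname{tr}h_y')\,h_y-y\,h_y'h_y^{-1}h_y'+\tfrac y2(\operatorname{tr}h_y')\,h_y'-2y\,\mathrm{Ric}(h_y)=0 .
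\]
Suppose that $h_y=h+y^lq+O(y^{l+1})$ with $1\leq l<n$, and that $l=1$ or $h$ is flat. Then the last three terms are $O(y^l)$, and the coefficient of $y^{l-1}$ gives $(l-n)q=(\operatorname{tr}_hq)\,h$. Taking the trace yields $\operatorname{tr}_hq=0$, and then $q=0$. The case $l=1$ is the first claim. The second follows by induction on $l$.
\end{proof}

\subsection{The expansions}

\begin{proof}[Proof of Theorem \ref{thm2}]
A representative $h_a$ exists by assumption, or by isothermal coordinates if $n=2$. Lemma \ref{flat} gives $H_{g}=0$, and triviality of $\ker P_h^\gamma$ is conformally invariant. So Theorem \ref{thm1} applies to $h_a$, and it gives the smoothness away from $a$.

By Lemma \ref{flat} and \eqref{Lloc}, the coefficients in \eqref{pert} satisfy $a_\kappa=O(y^{n-2+|\kappa|})$ near $a$. Hence $Q_i=0$ for $i<n$, and \eqref{rec} gives $u_j=0$ for $1\leq j<n$. Now use Theorem \ref{thm1} with $k=2$. In (i) take $N=n+2$ if $\gamma<\frac12$ and $N=n+3$ if $\gamma>\frac12$. In (ii) and (iii) take $N=n+1$.
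\end{proof}

\subsection{Two examples}

The examples below justify Remark \ref{compare}. They are not used in the proofs. The first reflects the known link between scattering poles and critical exponents, see \cite{GuQ}.

\begin{exa}\label{ex1}
Let $\Lambda$ be a classical Schottky group of rank two acting on $\mathbb H^3$, with circles so small that its critical exponent $\delta$ lies in $(0,\frac12)$. Then $X=\Lambda\backslash\mathbb H^3$ is Poincar\'e--Einstein with $n=2$. Since $\delta\leq1$, we have $\lambda_1(-\Delta_{g^+})=1$ by \cite{S2}. Take $\gamma=1-\delta$. Then $n-s=\delta$ and $s(n-s)=\delta(2-\delta)<\lambda_1$.

Let $\nu$ be the Patterson--Sullivan measure, a $\Lambda$-conformal probability measure of dimension $\delta$ on the limit set \cite{S1}. In the ball model,
\[
u(q)=\int\Big(\frac{1-|q|^2}{|q-\zeta|^2}\Big)^\delta d\nu(\zeta)
\]
is $\Lambda$-invariant and solves $\square u=0$. Away from the limit set it is $(1-|q|^2)^\delta$ times a smooth positive function. So $U=y^{-\delta}u$ is smooth and positive on $\Xb$, and $D_gU=0$. Thus $f=U|_M$ is positive and $P^\gamma_hf=0$. Consequently \eqref{defG} has no solution for any $\xi$.
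\end{exa}

\begin{exa}\label{ex2}
Let $\gamma>\frac12$ and $X=\mathbb H^3$, with half-space coordinates $(t,w)\in(0,\infty)\times\mathbb C$. Let $a$ be the boundary point $w=0$. Define a coordinate $\zeta$ near $a$ by $w=\zeta+\zeta^6$, and choose $h_a=|d\zeta|^2$ near $a$. This metric agrees at $a$ to first order with the round metric $(1+|w|^2)^{-2}|dw|^2$, as \cite{MN} requires.

Identity \eqref{dual} says that $\int_Xy^sv_s(\cdot,a)\,\square u\,dV_{g^+}=c_s\,(y^{-s}u)(a)$ for all $u\in y^sC^\infty(\Xb)$ with $\square u\in C_c^\infty(X)$. So $y^sv_s(\cdot,a)$ is the same for all representatives that agree at $a$. For a representative equal to $|dw|^2$ near $a$ we have $y=t$ there, and the uniqueness in Proposition \ref{fund} gives
\[
y^sv_s(\cdot,a)=\Big(\frac t{t^2+|w|^2}\Big)^s .
\]
For $h_a$ we have $t/y=|dw/d\zeta|$ on $M$ near $a$. Hence, for small real $\zeta>0$,
\[
\frac{y^{-2\gamma}K_a}{p_{2,\gamma}}\Big|_{y=0}=\frac{(1+6\zeta^5)^s}{(\zeta+\zeta^6)^{2s}}=\zeta^{-2-2\gamma}+4s\,\zeta^{3-2\gamma}+O(\zeta^{8-2\gamma}).
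\]
Since $1<3-2\gamma<2$, the part after the leading term is not the sum of a $C^2$ function and a combination of $\zeta^{-2\gamma}$, $\zeta^{1-2\gamma}$ and $\zeta^{2-2\gamma}$. So the term $y^{2\gamma}\cH_{3-2\gamma}$ is needed in Theorem \ref{thm2}(i).
\end{exa}

\begin{thebibliography}{99}

\bibitem{ALW} S. Almaraz, L. L. de Lima, S. Wang, \emph{A mass-type invariant for smooth metric measure spaces and its relation with the fractional Yamabe problem}, arXiv:2606.23248.

\bibitem{CG} S.-Y. A. Chang, M. d. M. Gonz\'alez, \emph{Fractional Laplacian in conformal geometry}, Adv. Math. 226 (2011), 1410--1432.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GQ} M. d. M. Gonz\'alez, J. Qing, \emph{Fractional conformal Laplacians and fractional Yamabe problems}, Anal. PDE 6 (2013), 1535--1576.

\bibitem{G} C. R. Graham, \emph{Volume and area renormalizations for conformally compact Einstein metrics}, Rend. Circ. Mat. Palermo (2) Suppl. 63 (2000), 31--42.

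\bibitem{GZ} C. R. Graham, M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. 152 (2003), 89--118.

\bibitem{GuQ} C. Guillarmou, J. Qing, \emph{Spectral characterization of Poincar\'e--Einstein manifolds with infinity of positive Yamabe type}, arXiv:0909.3207.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{JK} S. Jin, S. Kim, \emph{Weighted isoperimetric ratios and extension problems for fractional conformal Laplacians}, arXiv:2310.09160.

\bibitem{JS} M. S. Joshi, A. S\'a Barreto, \emph{Inverse scattering on asymptotically hyperbolic manifolds}, Acta Math. 184 (2000), 41--86.

\bibitem{KMW} S. Kim, M. Musso, J. Wei, \emph{Existence theorems of the fractional Yamabe problem}, Anal. PDE 11 (2018), 75--113.

\bibitem{LP} J. M. Lee, T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.

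\bibitem{MN} M. Mayer, C. B. Ndiaye, \emph{Asymptotics of the Poisson kernel and Green's functions of the fractional conformal Laplacian}, arXiv:2107.11743. Statements are quoted from this version.

\bibitem{MN2} M. Mayer, C. B. Ndiaye, \emph{Fractional Yamabe problem on locally flat conformal infinities of Poincar\'e--Einstein manifolds}, arXiv:1701.05919.

\bibitem{MM} R. Mazzeo, R. B. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. 75 (1987), 260--310.

\bibitem{STV} Y. Sire, S. Terracini, S. Vita, \emph{Liouville type theorems and regularity of solutions to degenerate or singular problems}, Part I: Comm. Partial Differential Equations 46 (2021), 310--361; Part II: Math. Eng. 3 (2021).

\bibitem{S1} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.

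\bibitem{S2} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987), 327--351.

\bibitem{TTV} S. Terracini, G. Tortone, S. Vita, \emph{Higher order boundary Harnack principle via degenerate equations}, arXiv:2301.00227.

\bibitem{W} A. Weinstein, \emph{Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. 59 (1953), 20--38.

\end{thebibliography}

\end{document}
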